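\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[lined,ruled,linesnumbered]{algorithm2e}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{thm}{section}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\begin{document}
\title{Succinct Storage of Spin Configurations\\ with Constant-Time Access}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a configuration $\sigma$ of a spin system on an $n$-vertex box in $\mathbb Z^d$ can be stored in $\log_2(1/\mu(\sigma))+O(\log n)$ bits, where $\mu$ is the Gibbs distribution, so that any one spin is recovered from a constant number of memory words in the worst case. The main assumption is strong spatial mixing. On general graphs of bounded degree we obtain the same space, with a constant expected number of words, for the hardcore and Ising models below the tree uniqueness threshold. The encoder uses exhaustive search.
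\end{abstract}

\section{Introduction}

Compression and random access pull in opposite directions. A string $\sigma$ of $n$ symbols drawn from a known distribution $\mu$ can be written in about $\log(1/\mu(\sigma))$ bits, but the classical codes that achieve this must be read at length before they yield a chosen symbol. One aim of the theory of succinct data structures is to have both: an encoding of almost the ideal length, from which each symbol is recovered by reading a constant number of words. The excess over the ideal length is called the \emph{redundancy}.

Independent symbols are by now well understood. P\u{a}tra\c{s}cu \cite{Pat} achieved redundancy $n/\log^c n$ for any constant $c$, and Dodis, P\u{a}tra\c{s}cu and Thorup \cite{DPT} reduced this to a constant for uniform symbols. For the closely related dictionary problem, Yu \cite{Yu} reached redundancy $n^\varepsilon$ with constant expected query time. Hu, Liang, Yu, Zhang and Zhou \cite{HLYZZ} made the query time constant in the worst case, with polylogarithmic redundancy in the cell-probe model. In information theory the subject is known as locally decodable source coding, and is usually studied with redundancy a small multiple of $n$ \cite{MCW,TBW}.

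Much less is known when the symbols are correlated. Viola, Weinstein and Yu \cite{VWY} observed that nothing useful can hold for all distributions, and asked which statistical properties make local decoding possible. They dealt with one dimension: a walk of length $n$ in a fixed graph can be stored within $O(\log n)$ bits of the logarithm of the number of walks, or $O(1)$ bits if the graph is strongly connected, and any vertex of the walk retrieved with constantly many probes.

We treat the same problem in every dimension, where the place of a walk is taken by a configuration of a spin system. The standard example is an independent set in the square grid, known in constrained coding as a hard-square array. Even for this example, we know of no earlier structure with constant query time and redundancy $n^{1-\Omega(1)}$. We show that strong spatial mixing, together with two mild non-degeneracy conditions, gives redundancy $2\log n+O(1)$ on every configuration, with a constant number of probes in the worst case (Theorem~\ref{thm:main}). For uniform distributions the redundancy is $\log n+O(1)$ and the probes are non-adaptive. For graphs with no lattice structure we obtain redundancy $O(\log n)$ with a constant expected number of probes (Theorem~\ref{thm:general}). These are results about space and query cost. We do not give a polynomial-time encoder.

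The method of Viola et al.\ is to record `milestones' at intervals of order $\log n$. The milestones are almost independent, and the stretch between two of them fits into a few words. This does not carry over to $d\ge2$. Correlations still become negligible only at distance of order $\log n$, whereas a few words now describe a region of diameter only $(\log n)^{1/d}$. We bridge the gap by storing, in place of $\sigma$, a run of a sampling algorithm that outputs $\sigma$. (Viola \cite{Vio} used the passage in the other direction, from data structures to samplers, to prove lower bounds.) The recursive sampler of Anand and Jerrum \cite{AJ} usually determines a spin from nearby spins. When it does look as far as $\log n$, it inspects a thin set, of size $O(\log n)$, and not the whole ball. We arrange that the random choices on which such a set depends are kept together, wherever in the lattice they are used.

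A run of the sampler holds more information than its output, so we never write it down. We search instead for a short string which, when hashed, happens to produce a suitable run. Searching for successful seeds is familiar from perfect hashing \cite{LSWZ}, spreading data over a few scattered locations from retrieval structures \cite{DW,HLYZZ}, and the second moment method from source codes on sparse graphs \cite{WMM}. Our version of the argument is proved in full.

\section{Spin systems and storage schemes}

Let $V=\{1,\dots,L\}^d$ and $n=L^d$. Distances are measured in the $\ell_\infty$ norm, and $B_r(v)$ and $S_r(v)$ denote the ball and sphere in $V$ of radius $r$ about $v$. Let $G=(V,E)$ be any graph whose edges join points at distance~1, for example the usual grid. Logarithms are to base~2.

Given non-negative weights $a_v$ on $[q]$ and $A_{uv}$ on $[q]^2$, the Gibbs distribution on $[q]^V$ is
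\[
\mu(\sigma)=\frac1Z\prod_{v\in V}a_v(\sigma_v)\prod_{uv\in E}A_{uv}(\sigma_u,\sigma_v),
\]
where $Z>0$ is the normalising constant. A \emph{pinning} is an assignment $\tau\in[q]^\Lambda$ on a set $\Lambda\subseteq V$, possibly empty, and it is \emph{feasible} if it has positive probability. We write $\Omega$ for the set of feasible configurations on $V$, $\tau_W$ for the restriction of $\tau$ to $\Lambda\cap W$, and $\mu_v^\tau$ for the distribution of the spin at $v\notin\Lambda$ given $\tau$. Spheres separate $G$, so we have the Markov property: if $S_r(v)\subseteq\Lambda$ then, given $\tau$, the spins inside the sphere are independent of those outside, and $\mu_v^\tau$ is unchanged when $\tau$ is restricted to $B_r(v)$.

We work in the cell-probe model. An \emph{encoder} maps each $\sigma\in\Omega$ to a string of bits, which is divided into words of $\lceil\log n\rceil$ bits. A \emph{decoder}, which knows the spin system, is given $v$ and must return $\sigma_v$. It is charged one \emph{probe} for each word it reads. The redundancy on $\sigma$ is the length of the string minus $\log(1/\mu(\sigma))$. Our codes are prefix-free, so the mean redundancy cannot be negative.

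A decoder that makes $O(1)$ probes in the worst case is a list of $n$ decision trees of polynomial size. It therefore runs in constant time on a word RAM, given a lookup table of polynomial size that does not depend on $\sigma$. Shared tables of this kind are also used in \cite{VWY}.

\section{Sketch of the basic scheme}

Fix an order $\prec$ on $V$, and let $\Lambda_v=\{u:u\prec v\}$. For $\sigma\in\Omega$ put
\begin{equation}\label{eq:chain}
p_v=\mu_v^{\sigma_{\Lambda_v}}(\sigma_v),\qquad\text{so that}\qquad\mu(\sigma)=\prod_{v\in V}p_v.
\end{equation}
Imagine that each vertex receives an independent random `rule', which chooses its spin as a function of some earlier spins, and does so with the correct conditional distribution. Applying the rules in order produces $\sigma$ with probability $\mu(\sigma)$.

Group the rules into `packets'. Take a string $z$ of $M$ bits, cut it into segments of $O(\log n)$ bits, and let each packet be a fixed random function of a few segments. Each $z$ now produces some configuration, and the expected number of strings that produce $\sigma$ is $2^M\mu(\sigma)$. So we may hope to find one when $M$ is just larger than $\log(1/\mu(\sigma))$. The decoder does not need to know how much information each part of $\sigma$ carries. This avoids the pointers that would be needed to concatenate codes of variable length, which are known to be expensive \cite{PV}.

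Two things are needed for this to work. Each spin must be determined by a constant number of packets. Also, each packet must account for $\Theta(\log n)$ bits of $\sigma$: with more, a few segments could not satisfy it, and with fewer, some segments might be wasted.

\subsection{Example: hard squares}

Let $\mu$ be uniform on the independent sets of the square grid, and let $h$ be about $\sqrt{\log n}$. The obvious scheme stores every $h$th row and column verbatim, and each enclosed square by its position in a list of all independent sets of that square. Its redundancy is $O(n/\sqrt{\log n})$.

To do better, cut the grid into $h\times h$ tiles, give the tiles four colours so that touching tiles differ, and order the vertices colour by colour. Make one packet for each tile. If no rule looked further than distance $h$, then a chain of dependencies would lower the colour whenever it changed tile, and a spin would depend on $O(1)$ packets. However, truncating the conditional probabilities at distance $h$ incurs an error that spatial mixing bounds only by $2^{-\Omega(h)}$ per vertex, or $n^{1-o(1)}$ bits in all.

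So we must allow a rule occasionally to look as far as $\log n$, across many tiles. We overlay a coarser grid of `districts', of side $\log^2n$. The packet of a district lists the long rules in that district. It also supplies \emph{replacement} rules for all the vertices on which these long rules depend, directly or indirectly, and the replacements override the rules in the tile packets. The distribution is unaffected, since one unused random rule is as good as another. With high probability a district overrides only $O(\log n)$ rules, so its packet remains small enough.

\section{Our requirements}\label{sec:req}

We assume that there are positive constants $C_0$, $\gamma$ and $b\le\frac12$ for which the following hold.
\begin{itemize}
\item[(R1)] \emph{Strong spatial mixing.} If $\tau,\tau'\in[q]^\Lambda$ are feasible, $v\notin\Lambda$, and $\tau,\tau'$ agree at all vertices at distance less than $r$ from $v$, then $d_{\mathrm{TV}}(\mu_v^\tau,\mu_v^{\tau'})\le C_0e^{-\gamma r}$.
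\item[(R2)] \emph{Bounded marginals.} For every feasible $\tau$, each probability $\mu_v^\tau(i)$ is either $0$ or at least $b$.
\item[(R3)] \emph{No frozen vertex.} Under $\mu$, every vertex takes at least two spins with positive probability.
\end{itemize}
Implied constants may depend on $d$, $q$, $C_0$, $\gamma$ and $b$.

\begin{dfn}
Let $v\notin\Lambda$, let $\ell\ge1$, and put $g=(2\ell+1)^d$. A \emph{rule} for $(v,\Lambda)$ is a triple $(J,T,F)$, consisting of an integer $J\ge0$, a set $T\subseteq\Lambda\cap B_{\ell(J+1)}(v)$ with $|T|\le g(1+gJ)$, and a function $F:[q]^T\to[q]$.
\end{dfn}

The next lemma is a decomposition of the type introduced by Kalikow \cite{Kal}. Its proof is the sampler and correctness argument of Anand and Jerrum \cite{AJ}, adjusted so that the pattern of recursive calls does not depend on the spins. The exponential tail of such recursions has also been used for derandomisation \cite{FGWWY}.

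\begin{lem}\label{lem:rules}
Assume \textup{(R1)}. Let $\varepsilon=qC_0e^{-\gamma\ell}$, with $\ell$ so large that $eg\varepsilon<1$. For every $v\notin\Lambda$ there is a random rule $(J,T,F)$ such that
\[
\PP[F(\tau_T)=i]=\mu_v^\tau(i)\qquad\text{and}\qquad\PP[J\ge k]\le(eg\varepsilon)^k
\]
for all feasible $\tau\in[q]^\Lambda$, all $i\in[q]$ and all $k\ge1$.
\end{lem}

\begin{proof}
We describe a procedure that is called with a vertex $v$ and a pinning $\tau$ on $\Lambda$. Let $B=B_\ell(v)$ and $S=S_\ell(v)\setminus\Lambda$. Let $m_i$ be the minimum of $\mu_v^{\tau_B\cup\tau'}(i)$ over those $\tau'\in[q]^S$ for which $\tau_B\cup\tau'$ is feasible. By (R1), $\sum_im_i\ge1-\varepsilon$. Scale the $m_i$ down so that their sum is exactly $1-\varepsilon$. With probability $1-\varepsilon$ the call is \emph{decided}, and returns $i$ with probability $m_i/(1-\varepsilon)$. Otherwise it is \emph{undecided}. It then calls the procedure on the vertices of $S$ in a fixed order, adding each answer to the pinning, to obtain $\tau'\in[q]^S$. It returns $i$ with probability $(\mu_v^{\tau_B\cup\tau'}(i)-m_i)/\varepsilon$, and $\tau'$ is discarded. If infeasibility leaves these probabilities undefined, the procedure makes the same calls and returns spin~1.

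Let $J$ be the number of undecided calls. A call has at most $g$ children, and the undecided calls form a rooted subtree of the $g$-ary tree. There are at most $(eg)^k$ rooted subtrees with $k$ nodes, so $\PP[J\ge k]\le(eg\varepsilon)^k$. In particular the procedure halts almost surely.

The tree of calls depends on $\Lambda$ and the random choices, but not on $\tau$. There are at most $1+gJ$ calls, all at vertices within distance $\ell J$ of $v$. Let $T$ consist of the vertices of $\Lambda$ within distance $\ell$ of a called vertex. Once the random choices are fixed, the output is a function $F$ of $\tau_T$, and $(J,T,F)$ is a rule.

Now let $\tau$ be feasible, and replace every call at depth $t$ by an exact sample from the relevant conditional marginal. If the children of a call are exact, then $\tau'$ has its true distribution given $\tau$. By the Markov property the call returns $i$ with probability $m_i+\EE[\mu_v^{\tau\cup\tau'}(i)-m_i]=\mu_v^\tau(i)$. By induction the modified procedure is exact. It differs from the original only if $J\ge t$, and we let $t\to\infty$.
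\end{proof}

The only use of (R3) is to ensure that every cube carries information in proportion to its volume.

\begin{lem}\label{lem:info}
Assume \textup{(R1)--(R3)}, and fix an integer $r\ge1$ with $C_0e^{-\gamma r}<b$. Let $W\subseteq V$ contain a cube of side $h$, and let $\Lambda$ be disjoint from $W$. For every $\sigma\in\Omega$, the probability of $\sigma_W$ given $\sigma_\Lambda$ is at most $(1-b)^{\lfloor h/(2r+1)\rfloor^d}$.
\end{lem}

\begin{proof}
Place $\lfloor h/(2r+1)\rfloor^d$ disjoint balls of radius $r$ in the cube. Let $v$ be one of the centres, and $\tau=\sigma_{S_r(v)}$. By (R2) and (R3), some spin $i\ne\sigma_v$ has $\mu_v(i)\ge b$. Since $\mu_v$ is an average over feasible pinnings of $S_r(v)$, (R1) gives $\mu_v^\tau(i)>0$. Hence $\mu_v^\tau(\sigma_v)\le1-b$, by (R2). Given the spins of $\sigma$ on $\Lambda$ and on all the spheres, the centres are independent with these distributions, and the bound follows.
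\end{proof}

\section{The scheme in detail}

\begin{thm}\label{thm:main}
Under \textup{(R1)--(R3)} there is a deterministic scheme that stores every $\sigma\in\Omega$ in at most
\[
\log\frac1{\mu(\sigma)}+2\log n+O(1)
\]
bits, and recovers any spin with $O(1)$ probes in the worst case. If $\mu$ is uniform on $\Omega$ then $\log|\Omega|+\log n+O(1)$ bits suffice, and the locations probed depend only on the vertex.
\end{thm}

We begin with the parameters. With $g$ and $\varepsilon$ as in Section~\ref{sec:req}, let
\[
\delta=eg\varepsilon/b,\qquad Q=\bigl(2^{d+1}(\ell+1)^{d+1}\bigr)^d,\qquad\kappa=3g^2Q.
\]
As $\ell$ grows, $\delta$ decays exponentially and $\kappa$ grows polynomially. Fix a constant $\ell$ for which $\delta\le1/(12\kappa)$, and put
\[
s=\lceil6\kappa\log n\rceil,\qquad h=\lceil(c\log n)^{1/d}\rceil,\qquad h'=\lceil\log^2n\rceil,\qquad k_0=\lfloor h/\ell\rfloor.
\]
The constant $c$ will be chosen in Lemma~\ref{lem:balanced}; note that $s$ does not depend on it. The theorem is trivial for bounded $n$, so we may assume that
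\begin{equation}\label{eq:large}
k_0\ge1,\qquad 2^{d+1}h+4\ell s\le h'\le L,\qquad(2h')^d\,2^{-k_0}\le b/4.
\end{equation}

Cut $\{1,\dots,L\}$ into intervals with lengths in $[h,2h)$. Products of $d$ such intervals are \emph{tiles}. Two tiles are \emph{neighbours}, or one \emph{step} apart, if their interval indices differ by at most one in each coordinate. The parities of the indices give each tile one of $2^d$ colours, numbered from~1. Distinct neighbours have different colours, and vertices at distance at most $h$ lie in equal or neighbouring tiles. \emph{Districts}, with their steps and colours, are defined in the same way using $h'$ in place of $h$.

The order $\prec$ lists the tiles one after another, by increasing colour. Within a tile it lists the vertices by their residue class in $(\mathbb Z/(\ell+1)\mathbb Z)^d$, in a fixed order of the classes. Ties are broken arbitrarily. An \emph{$r$-chain} is a sequence $v_0\succ v_1\succ\cdots$ in which consecutive vertices are at distance at most $r$.

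\begin{lem}\label{lem:chains}
An $h$-chain meets at most $2^d$ tiles. At most $Q$ vertices can be reached from a given vertex by $\ell$-chains.
\end{lem}

\begin{proof}
When an $h$-chain changes tile it moves to an earlier neighbour, whose colour is smaller. This proves the first claim. An $\ell$-chain is an $h$-chain, and each of its moves within a tile lowers the residue class. It therefore has at most $2^d(\ell+1)^d$ vertices, and stays in a ball of radius $2^d(\ell+1)^d\ell$. Such a ball has at most $Q$ vertices.
\end{proof}

From now on, a random rule at $v$ means the one given by Lemma~\ref{lem:rules} for $(v,\Lambda_v)$. Call it \emph{long} if $J\ge k_0$, and \emph{short} otherwise. A short rule has $T\subseteq B_h(v)$. A \emph{random short rule} is a random rule conditioned to be short.

Let $N$ be the number of tiles. There are $N$ \emph{packets} $\omega_1,\dots,\omega_N$, one for each tile. Districts are fewer than tiles, so we may also assign to each district a different one of these packets. The contents are as follows, all entries being independent.
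\begin{itemize}
\item The packet of a tile holds a random short rule $\xi_v$ for each $v$ in the tile.
\item The packet of a district $D$ holds, in addition, a random rule $\eta_v$ for each $v\in D$, and a random short rule $\xi^D_v$ for each $v\in V$.
\end{itemize}
A vertex $v$ is \emph{flagged} if $\eta_v$ is long. Algorithm~\ref{alg:assemble} selects one rule $(J_v,T_v,F_v)$ for each vertex.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{assemble}(\omega_1,\dots,\omega_N)$}\label{alg:assemble}
Give each flagged vertex $v$ the rule $\eta_v$\;
\For{each district $D$, by increasing colour}{
 $\cC(D)\leftarrow$ the set of flagged vertices of $D$\;
 \While{$\cC(D)$ has a vertex not yet treated for $D$}{
  let $u$ be the first such vertex, and mark it as treated for $D$\;
  if $u$ has no rule, give it the rule $\xi_u^D$\;
  $\cC(D)\leftarrow\cC(D)\cup T_u$\;
 }
}
Give each remaining vertex $v$ the rule $\xi_v$\;
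Set $x_v\leftarrow F_v(x_{T_v})$ for each $v$ in the order $\prec$, and \textbf{return} $x$\;
\end{algorithm}

Given the entries $\eta$, each unflagged vertex receives its rule exactly once, from an entry that has not been examined before. These rules are therefore independent random short rules. Averaging over $\eta$, \emph{the selected rules are independent random rules}. Say that the rule at $v$ \emph{agrees} with $\sigma$ if $F_v(\sigma_{T_v})=\sigma_v$. This has probability $p_v$, and the output is $\sigma$ precisely when all the rules agree. By \eqref{eq:chain} the output has distribution $\mu$.

\subsection{Query time}

The final set $\cC(D)$ is the smallest set that contains the vertices of $D$ with long rules, and contains $T_u$ whenever it contains $u$. Call the packets \emph{tame} if, for every $D$, this set has at most $s$ vertices, all within distance $2\ell s$ of $D$.

\begin{lem}\label{lem:local}
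For each $v$ there is a set of $O(1)$ packets, depending only on $v$, from which $x_v$ can be computed whenever the packets are tame.
\end{lem}

\begin{proof}
By tameness and \eqref{eq:large}, $\cC(D)$ lies in $D$ and its neighbours, and it can meet another set $\cC(D')$ only if $D'$ is a neighbour of $D$. To run the loop for $D$ we therefore need only the packets of $D$ and its neighbours, together with the sets $\cC(D')$ and their rules for neighbours $D'$ of smaller colour. By induction on the colour, $\cC(D)$ and its rules can be computed from the packets of the districts within $2^d$ steps of $D$. These rules determine $x$ on $\cC(D)$, because $\cC(D)$ is closed under $u\mapsto T_u$.

Now evaluate $x_v$ recursively. At a vertex $u$, test whether $u\in\cC(D)$ for the district of $u$ or one of its neighbours. If so, $x_u$ is known. If not, $u$ has the short rule $\xi_u$, and we recurse on $T_u$. The recursion follows $h$-chains, so by Lemma~\ref{lem:chains} it stays within $2^d-1$ steps of the tile of $v$, and hence within distance $2^{d+1}h\le h'$ of $v$. We use only the packets of these tiles, and of the districts within $2^d+2$ steps of the district of $v$.
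\end{proof}

We need tameness to be likely for every output, not just a typical one.

\begin{lem}\label{lem:tame}
For every $\sigma\in\Omega$, the probability that the packets are tame, given that the output is $\sigma$, is at least $\frac12$.
\end{lem}

\begin{proof}
Condition throughout on the output being $\sigma$. The selected rules remain independent, each being conditioned on an event of probability $p_v\ge b$. Thus $\PP[J_v\ge k]\le\delta^k$ for $k\ge1$, and $\EE\,2^{J_v}\le1+4\delta$.

Fix a district $D$. First reveal which of its vertices have long rules, together with those rules, and let $\Sigma_0$ be the sum of their values of $J$. By \eqref{eq:large},
\[
\EE\,2^{\Sigma_0}\le\Bigl(1+\sum_{k\ge k_0}(2\delta)^k\Bigr)^{(2h')^d}\le\bigl(1+2^{1-k_0}\bigr)^{(2h')^d}\le2.
\]
Call a vertex \emph{discovered} if it is one of these, or belongs to $T_u$ for some $u$ whose rule has been revealed. Reveal the rules of the other discovered vertices one at a time, until none is left. The discovered set is then $\cC(D)$. Let $\Sigma_t$ be the sum of $J$ over all rules revealed after $t$ such steps, held constant once the process has ended. Each new rule is independent of those already revealed. It may have been conditioned to be short, but this only lowers $\EE\,2^J$. Hence $\EE\,2^{\Sigma_s}\le2(1+4\delta)^s$. Since $\log(1+4\delta)\le6\delta\le1/(2\kappa)$, Markov's inequality gives
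\[
\PP[\kappa\Sigma_s>s]\le2\cdot2^{-s/(2\kappa)}\le2n^{-3}.
\]

We claim that at most $\kappa\Sigma_t$ vertices have been discovered after $t$ steps. A rule with $J_u=0$ has $T_u\subseteq B_\ell(u)$, and the initial vertices have $J\ge1$. So, tracing discoveries backwards, each discovered vertex is reached by an $\ell$-chain, possibly trivial, from $\{u\}\cup T_u$ for some revealed $u$ with $J_u\ge1$. That set has at most $1+g(1+gJ_u)\le3g^2J_u$ elements, and Lemma~\ref{lem:chains} proves the claim.

Suppose that $\kappa\Sigma_s\le s$. If the process were unfinished after $s$ steps, more than $s$ vertices would have been discovered, contrary to the claim. So it has ended, and $|\cC(D)|\le s$. Moreover, every vertex of $\cC(D)$ is within distance $\sum_{u\in\cC(D)}\ell(J_u+1)\le2\ell s$ of $D$. A union bound over the districts completes the proof.
\end{proof}

\subsection{Space}

We now make precise the requirement that each packet account for $\Theta(\log n)$ bits. For the next definition and lemma, $\omega=(\omega_1,\dots,\omega_N)$ may be any sequence of independent random variables.

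\begin{dfn}
An event $\cA$ of positive probability, determined by $\omega$, is \emph{$(w,C)$-balanced} if for every $K\subseteq[N]$ and every value of $\omega_K$,
\begin{align}
\PP[\cA\mid\omega_K]&\le2^{Cw|K|}\,\PP[\cA],\label{eq:few}\\
\PP[\cA\mid\omega_K]&\le2^{-w(N-|K|)}.\label{eq:many}
\end{align}
\end{dfn}

Given $C\ge1$, put $a=3C$. We use an undirected graph on $[N]$, with loops allowed and degree bounded in terms of $C$, whose neighbourhoods satisfy
\begin{equation}\label{eq:expand}
|\Gamma(U)|\ge\min\Bigl\{a|U|,\ \frac{a}{a+1}N\Bigr\}\qquad\text{for all }U\subseteq[N].
\end{equation}
Such graphs are standard. Regular expanders of constant degree exist on any number of vertices (see, e.g., \cite{Din}). Adding loops and taking a power, we can make the non-trivial normalised eigenvalues at most $\theta=(a(a+1))^{-1/2}$ in absolute value. Tanner's inequality \cite{Tan} states that $|\Gamma(U)|\ge|U|/(\theta^2+(1-\theta^2)|U|/N)$, and \eqref{eq:expand} follows on comparing $|U|/N$ with $1/(a+1)$.

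Cut strings $z\in\{0,1\}^M$ into $N$ segments, of lengths $\lfloor M/N\rfloor$ or $\lceil M/N\rceil$. A \emph{random table} contains, for each $j\in[N]$ and each possible value of the segments indexed by $\Gamma(j)$, an independent copy of $\omega_j$. Looking up these entries turns $z$ into a sequence $\omega(z)$.

\begin{lem}\label{lem:pack}
Let $\cA$ be $(w,C)$-balanced, where $w\ge2\log N+14$ is an integer. Let $H=\log(1/\PP[\cA])$ and $H+5\le M\le H+7$. With probability at least $\frac34$ over the table, at least $2^{M-H-1}$ strings $z$ satisfy $\omega(z)\in\cA$.
\end{lem}

\begin{proof}
Taking $K=\emptyset$ in \eqref{eq:many} and $K=[N]$ in \eqref{eq:few} gives $wN\le H\le CwN$. Every segment therefore has between $w$ and $2Cw$ bits. Let $X$ be the number of strings in question, so that $\EE X=2^{M-H}$.

Suppose that $z$ and $z'$ agree on exactly the segments in $S$, and let $K=\{j:\Gamma(j)\subseteq S\}$. Then $\omega(z)$ and $\omega(z')$ coincide on $K$ and are independent elsewhere. The probability that both lie in $\cA$ is
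\[
\EE\bigl[\PP[\cA\mid\omega_K]^2\bigr]\le\PP[\cA]\,\sup\PP[\cA\mid\omega_K].
\]
If $M_S$ is the total length of the segments in $S$, the proportion of pairs with agreement set $S$ is at most $2^{-M_S}$. Hence
\[
\frac{\EE X^2}{(\EE X)^2}\le\sum_{S\subseteq[N]}2^{H-M_S}\sup\PP[\cA\mid\omega_K].
\]
If $|S|<aN/(a+1)$, then $\Gamma(K)\subseteq S$ and \eqref{eq:expand} give $|K|\le|S|/a$. By \eqref{eq:few}, the term for $S$ is at most $2^{-w|S|+w|S|/3}$. Otherwise $U=[N]\setminus S$ has at most $N/(a+1)$ elements, and the complement of $K$ is $\Gamma(U)$, which has at least $a|U|$. By \eqref{eq:many}, the term is at most
\[
2^{H-M+2Cw|U|-3Cw|U|}\le2^{-5}\,2^{-w|U|}.
\]
Summing the two kinds of term,
\[
\frac{\EE X^2}{(\EE X)^2}\le(1+2^{-5})(1+2^{-w/2})^N\le\frac{33}{32}\,e^{1/128}<\frac{17}{16}.
\]
Chebyshev's inequality now gives $\PP[X<\frac12\EE X]\le\frac14$.
\end{proof}

We return to the packets of Algorithm~\ref{alg:assemble}. Let $\cA_\sigma$ be the event that they are tame and the output is $\sigma$. By Lemma~\ref{lem:tame},
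\begin{equation}\label{eq:half}
\tfrac12\mu(\sigma)\le\PP[\cA_\sigma]\le\mu(\sigma).
\end{equation}

\begin{lem}\label{lem:balanced}
Let $w=2\lceil\log n\rceil+14$. There are constants $c$ and $C$ such that, for large $n$, the event $\cA_\sigma$ is $(w,C)$-balanced for every $\sigma\in\Omega$.
\end{lem}

\begin{proof}
Let $p'_v$ be the probability that a random short rule at $v$ agrees with $\sigma$. A random rule is long with probability at most $2^{-k_0}$, so $|p'_v-p_v|\le2^{-k_0}$. By \eqref{eq:large}, we have $p'_v\ge b/2$, and
\begin{equation}\label{eq:ratio}
\prod_{v\in W}\frac{p'_v}{p_v}\le2\qquad\text{whenever }|W|\le(2h')^d.
\end{equation}

Fix $K$, and condition on $\omega_K$ and on all the entries $\eta$. Let $O$ be the random set of unflagged vertices whose rules are taken from packets outside $K$, and put
\[
R=\prod_{v\in O}\frac{\mathbf 1[\text{the rule at $v$ agrees with }\sigma]}{p'_v}.
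\]
The algorithm decides which entry a vertex will use before examining that entry. Each factor therefore has conditional mean one at the moment it is included, and $\EE[R\mid\omega_K,\eta]=1$. On $\cA_\sigma$ we have $R\prod_{v\in O}p'_v=1$. Consequently
\begin{equation}\label{eq:master}
\PP[\cA_\sigma\mid\omega_K,\eta]\le\max\prod_{v\in O}p'_v,
\end{equation}
where the maximum is over outcomes in $\cA_\sigma$ consistent with the conditioning, and is zero if there are none.

We first prove \eqref{eq:many}. In a tame outcome, \eqref{eq:large} shows that a tile meets at most $2^d$ of the sets $\cC(D)$. So if the packet of a tile is outside $K$, all but at most $2^ds$ of its vertices belong to $O$. The vertices of a tile are consecutive in $\prec$, so Lemma~\ref{lem:info} bounds the product of $p_v$ over the tile. By \eqref{eq:ratio}, each of the $N-|K|$ tiles outside $K$ contributes to \eqref{eq:master} a factor of at most
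\[
2\,(2/b)^{2^ds}\,(1-b)^{\lfloor h/(2r+1)\rfloor^d}.
\]
Since $h^d\ge c\log n$, while $s=O(\log n)$ independently of $c$, we can choose $c$ to make this at most $2^{-w}$. All other factors are at most one. Averaging over the entries $\eta$ outside $K$ gives \eqref{eq:many}.

For \eqref{eq:few} we may assume $K\ne\emptyset$. Define $Y_v=p'_v$ if $v$ is unflagged, and otherwise let $Y_v$ be the indicator that $\eta_v$ agrees with $\sigma$. Then $Y_v$ is a function of $\eta_v$, with mean $p_v$. In a tame outcome one packet supplies at most $(2h)^d+s$ rules, so \eqref{eq:master} gives
\[
\PP[\cA_\sigma\mid\omega_K,\eta]\le(2/b)^{((2h)^d+s)|K|}\prod_{v\in V}Y_v.
\]
Averaging over the entries $\eta_v$ held in packets outside $K$ replaces the corresponding $Y_v$ by $p_v$. Now consider a district $D$ whose packet is in $K$. If it has more than $s$ flagged vertices then $\PP[\cA_\sigma\mid\omega_K]=0$. If not, \eqref{eq:ratio} gives $\prod_{v\in D}Y_v\le2b^{-s}\prod_{v\in D}p_v$. Using \eqref{eq:chain} and \eqref{eq:half}, we obtain
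\[
\PP[\cA_\sigma\mid\omega_K]\le\Bigl(4\,(2/b)^{(2h)^d+2s}\Bigr)^{|K|}\,\PP[\cA_\sigma].
\]
As $(2h)^d+2s=O(\log n)$, this is \eqref{eq:few} for a suitable constant $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M(\sigma)=\lceil\log(1/\mu(\sigma))\rceil+6$, which is $O(n)$ by (R2). By \eqref{eq:half} and Lemma~\ref{lem:balanced}, we may apply Lemma~\ref{lem:pack} to $\cA_\sigma$ with this value of $M$. For each possible $M$, draw $\lceil n\log q\rceil$ independent tables. The probability that none of the tables for $M(\sigma)$ admits a string $z$ with $\omega(z)\in\cA_\sigma$ is at most $q^{-2n}$. Hence some choice of tables serves every $\sigma$, and we build that choice into the decoder.

The encoding of $\sigma$ consists of $M(\sigma)$, the index of a table that serves $\sigma$, and the string $z$. Each of the first two fields has $\log n+O(1)$ bits. Given $v$, the decoder reads these fields and then looks up the $O(1)$ packets of Lemma~\ref{lem:local}. Each packet is determined by $O(1)$ segments of $O(\log n)$ bits, whose positions depend only on $v$ and $M$. Since $\omega(z)\in\cA_\sigma$, the value computed is $\sigma_v$. If $\mu$ is uniform then $M$ is the same for all $\sigma$ and need not be stored.
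\end{proof}

\section{General graphs}

Tiles and districts are not available on graphs that grow exponentially. Lemma~\ref{lem:pack} can still be used there if we accept a bound on the expected number of probes. In this section $\mu$ is any distribution on $[q]^V$ with $|V|=n$.

A \emph{marginal sampler of cost $k$} is a randomised algorithm that, for every feasible pinning $\tau$ and unpinned vertex $v$, returns an exact sample from $\mu_v^\tau$ after at most $k$ \emph{inspections} in expectation. Inspecting a vertex reveals whether it is pinned and, if so, its spin. The algorithm has no other access to $\tau$.

\begin{thm}\label{thm:general}
Suppose that $\mu$ satisfies \textup{(R2)} and has a marginal sampler of cost $k$. There is a randomised encoder that stores every $\sigma\in\Omega$ in $\log(1/\mu(\sigma))+O(\log n)$ bits, and a deterministic decoder that is always correct. For every $\sigma$ and $v$, the expected number of probes, over the choices of the encoder, is $O(1)$. The constants depend only on $q$, $b$ and $k$.
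\end{thm}

We use random priorities, as in the local algorithms of Nguyen and Onak \cite{NO}. Give each vertex $u$ an independent uniform priority $t_u\in[0,1]$ and an independent \emph{seed}, that is, a supply of random choices for the sampler. To compute $x_u$, run the sampler at $u$ on its seed. An inspected vertex $y$ is reported as pinned if $t_y<t_u$, in which case $x_y$ is computed recursively. By the chain rule, the event $\cA$ that $x=\sigma$ has probability $\mu(\sigma)$ whatever the priorities. Let $I_v\le n$ be the number of distinct seeds used in computing $x_v$.

\begin{lem}\label{lem:priority}
$\EE[I_v\mid\cA]\le e^{k/b}$.
\end{lem}

\begin{proof}
Given $\cA$, the priorities are still independent and uniform. Given the priorities too, the seeds are independent. The seed at $u$ may be generated by running the sampler repeatedly, against $\sigma$ restricted to the vertices of lower priority, until it returns $\sigma_u$. By (R2) and Wald's identity, these runs make at most $k/b$ inspections in expectation. Call $v$ \emph{active}, and also every vertex inspected in any run, accepted or not, of an active vertex of higher priority. Then $I_v$ is at most the number of active vertices.

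Treat the active vertices in decreasing order of priority. Reveal $t_v$ at the start, and every other $t_y$ when $y$ is first inspected, say by $u$. At that moment $t_y$ is uniform and independent of the past. Later inspections come from vertices of priority at most $t_u$, so $y$ is active exactly when $t_y<t_u$. Also, given the priorities, whether $u$ is active is independent of its own runs. If $f(t)$ is the expected number of active vertices of priority greater than $t$, it follows that
\[
f(t)\le1+\frac kb\,\EE\sum_{u\text{ active}}\max\{t_u-t,0\}=1+\frac kb\int_t^1f(t')\,dt'.
\]
Gr\"onwall's inequality gives $f(0)\le e^{k/b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $H=\log(1/\mu(\sigma))$ and $w=\lceil c'\log n\rceil$, where $c'$ is a large constant depending on $b$. We may assume that $n$ is large. At most $2^{2w}$ configurations have $H<2w$, and we store these by their position in a list, after one bit that signals this case.

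Otherwise let $N=\lfloor H/(2w)\rfloor$ and $M=\lceil H\rceil+5$. Choose the priorities, and put each seed into one of $N$ packets, independently and uniformly. The \emph{load} of a packet is the sum of $\log(1/p_u)$ over its vertices, with $p_u$ as in \eqref{eq:chain}. Each term is at most $\log(1/b)$, and the mean load lies in $[2w,4w]$. By the Chernoff bound, all loads lie in $[w,8w]$ with probability at least $\frac9{10}$. In that case $\cA$, as an event in the seeds, is $(w,8)$-balanced, since it is an intersection of independent events of probability $2^{-\text{load}}$, one for each packet.

A \emph{design} consists of the priorities, the assignment to packets and a random table. Call it \emph{good} for $\sigma$ if at least $2^{M-H-1}$ strings produce $\sigma$. By Lemma~\ref{lem:pack} this has probability at least $\frac23$. Let $\Phi_{\sigma,v}\in[0,n]$ be the average of $I_v$ over these strings if the design is good, and zero otherwise. Summing over all $2^M$ strings and using Lemma~\ref{lem:priority},
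\[
\EE\,\Phi_{\sigma,v}\le2^{H+1-M}\cdot2^M\mu(\sigma)\,\EE[I_v\mid\cA]\le2e^{k/b}.
\]

We remove the shared randomness by Newman's argument \cite{New}. For each pair $(M,N)$ draw $n^4$ independent designs. By Hoeffding's inequality, except with probability $e^{-\Omega(n^2)}$, at least half are good for $\sigma$ and the average of $\Phi_{\sigma,v}$ is at most $2e^{k/b}+1$. So some list of designs has these properties for all $\sigma$ and $v$, and we fix it. The encoder picks a uniform good design and a uniform string $z$ that produces $\sigma$. It stores $M$, $N$, the index of the design, and $z$. The expected value of $I_v$ is then at most $4e^{k/b}+2$, and each seed costs $O(1)$ probes.
\end{proof}

\section{Examples}

Graph distance in $G$ is at least $\ell_\infty$ distance, so strong spatial mixing in its usual form implies (R1). In all the lattice examples $G$ is the grid with $d,L\ge2$, and (R3) is immediate.

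\subsection{The hardcore model}

Here an independent set $I$ has weight $\lambda^{|I|}$, for a fixed $\lambda>0$. On graphs of maximum degree $\Delta$, (R2) holds with $b=\min\{1,\lambda\}/(1+\lambda)^{\Delta+1}$. Weitz \cite{Wei} proved strong spatial mixing for
\[
\lambda<\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta},
\]
so Theorem~\ref{thm:main} applies when $\lambda<\lambda_c(2d)$. Since $\lambda_c(4)=27/16>1$, this covers hard squares. An independent set of the square grid can be stored within $\log n+O(1)$ bits of the minimum, and any entry read with $O(1)$ non-adaptive probes.

For fixed $\Delta\ge3$ and $\lambda<\lambda_c(\Delta)$, Liu, Wang, Yin and Zhou \cite[Theorem~1.3]{LWYZ} give a marginal sampler of constant cost on every graph of maximum degree $\Delta$; see also Davies and Tan \cite{DT}. Theorem~\ref{thm:general} therefore applies to all these graphs.

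\subsection{Colourings and matchings}

For uniform proper $q$-colourings with $q>\Delta$, (R2) holds with $b=q^{-\Delta-1}$. Goldberg, Martin and Paterson \cite{GMP} established strong spatial mixing on triangle-free lattices of degree $\Delta\ge3$ whenever $q>1.764\Delta-0.47$. Thus Theorem~\ref{thm:main} stores proper colourings with redundancy $\log n+O(1)$ for $q\ge7$ in two dimensions, and for $q\ge11$ in three.

A matching becomes a spin configuration if each vertex records the direction of its partner, or that it has none. Conditioning the uniform distribution on a pinning deletes the pinned vertices and their partners. In the graph $G'$ that remains, let $\pi_{G'}(v)\ge1/(2d+1)$ be the probability that $v$ is unmatched. Then $v$ is matched to a neighbour $u$ with probability $\pi_{G'}(v)\,\pi_{G'-v}(u)$, which gives (R2). Bayati et al.\ \cite{BGKNT} showed that on graphs of bounded degree $\pi_{G'}(v)$ is determined, up to an error exponentially small in $r$, by the ball of radius $r$ about $v$. This gives (R1). So matchings of the grid can be stored with redundancy $\log n+O(1)$ in every dimension.

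\subsection{The Ising model}

All weights of the Ising model are positive, so (R2) holds at any fixed inverse temperature $\beta$ and bounded degree. In the ferromagnetic case, Ding, Song and Sun \cite{DSS} proved that the influence of a boundary on a spin is greatest when there are no other fields or pinned spins. On $\mathbb Z^d$ that influence decays exponentially for every $\beta$ below the critical value \cite{ABF}, which gives (R1). Theorem~\ref{thm:main} therefore holds throughout the high-temperature phase, in every dimension.

On graphs of maximum degree $\Delta\ge3$, a marginal sampler of constant cost exists whenever $(\Delta-1)\tanh|\beta|<1$ \cite[Theorem~1.4]{LWYZ}, and Theorem~\ref{thm:general} applies in that range.

\section{Future Work}

Lemma~\ref{lem:pack} shows that a suitable string exists, but does not help to find it. This and two other matters remain open.
\begin{itemize}
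\item Can the encoding be found in polynomial time, even if polylogarithmic redundancy is allowed?
\item For uniform distributions on lattices, can the redundancy be reduced to $O(1)$ bits, as it can for walks in a strongly connected graph?
\item Can the bound of Theorem~\ref{thm:general} be made to hold in the worst case, or do expanders force some queries to be slow?
\end{itemize}

\end{document}
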